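\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Mb}{\overline M}
\newcommand{\Sb}{\overline\Sigma}
\newcommand{\Hp}{\mathsf H_p}
\newcommand{\Hb}{\overline{\mathsf H}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
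\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scat}{\mathrm{sc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\res}{res}

\title{\large\bfseries THE SPECTRAL ZETA FUNCTION DENSITY BEYOND NON-TRAPPING:\\ EXISTENCE, OPTIMAL REGULARITY AND COUNTEREXAMPLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
Let $P$ be a Laplace-type operator on a pseudo-Riemannian manifold of dimension $n$. We prove that the diagonal of $(P-i\eps)^{-\alpha}$ exists and continues meromorphically, with the Hadamard coefficients as residues, near every point whose null geodesics all reach a scattering-type infinity in at least one direction. The rest of the manifold and the self-adjoint extension are arbitrary. Counterexamples show that both the existence and the residue formula can fail on trapped null geodesics. In the non-trapping case we show that the density is smooth away from null geodesic loops and continuous everywhere for $\Re\alpha>n-1$, and that the bound $n-1$ is optimal. We also prove that the complex powers are paired Lagrangian distributions, as conjectured by Dang and Wrochna.
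\end{abstract}

\section{Introduction}

\subsection{Introduction and main results}

On a closed Riemannian manifold, the kernel of a complex power of the Laplacian has a meromorphic diagonal whose residues are local invariants \cite{Seeley}. Dang and Wrochna \cite{DW} obtained the analogous statement for the wave operator on even-dimensional, globally hyperbolic, non-trapping scattering spaces. Dang, Vasy and Wrochna \cite{DVW} treated squares of Dirac operators on perturbations of Minkowski space. Recently Sadat Kyaee \cite[Thm.~1.1]{SK} extended the theory to Laplace-type operators in every dimension and signature.

The theorem of \cite{SK} requires a scattering compactification of the whole manifold, on which every null bicharacteristic runs from a radial source to a radial sink. It produces the diagonal as a distribution, and it is shown to be a function only under a further hypothesis, relative forward convexity. We ask where the theorem remains true without non-trapping, and how regular the density really is.

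Let $(M,g)$ have signature $(\kappa,n-\kappa)$, with $\kappa$ pluses, and let $P$ be of Laplace type on a Hermitian bundle $E$. We attach a scattering boundary to some part of the infinity of $M$ and assume nothing about the remaining part. An end of a null geodesic \emph{escapes} if it reaches this boundary in the stable way described in Definition~\ref{def:block}. Convergence to a radial set of \cite{SK} is an example. Define the open sets
\begin{align*}
\Omega&=\{x\in M:\text{every null geodesic through $x$ has at least one escaping end}\},\\
\Omega_0&=\{x\in M:\text{both ends of every null geodesic through $x$ escape}\}.
\end{align*}
A realization of $P$ in $L^2(M;E)$ is \emph{admissible} if its resolvent satisfies the bound used to define the powers by a contour integral (Definition~\ref{def:adm}). Every self-adjoint extension is admissible. Let $K_\alpha$ be the kernel of $(P-i\eps)^{-\alpha}$, where $\eps>0$. Let $u_j$ be the Hadamard coefficients of $P$, and put
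\[
u_k^\eps(x)=\sum_{j=0}^k\frac{(i\eps)^{k-j}}{(k-j)!}\,u_j(x,x).
\]

\begin{theorem}\label{thm:main}
Let $g$ and $P$ be as in \eqref{eq:standing}, and take any admissible realization of $P$. For $\Re\alpha>\frac n2$, the kernel $K_\alpha$ has a diagonal restriction $\zeta_\eps(\alpha)\in\cD'(\Omega;\operatorname{End}E)$. It extends meromorphically to $\C$, with at most simple poles at the points $\frac n2-k\notin-\N_0$, $k\in\N_0$, and
\begin{equation}\label{eq:res}
\res_{\alpha=\frac n2-k}\zeta_\eps(\alpha)=\frac{i^\kappa\,u_k^\eps}{(4\pi)^{n/2}\,\Gamma(\frac n2-k)}\qquad\text{on }\Omega .
\end{equation}
If the realization is self-adjoint, then $\zeta_\eps(0)$ is local as well. It equals $i^\kappa(4\pi)^{-n/2}u^\eps_{n/2}$ for even $n$, and $0$ for odd $n$.
\end{theorem}

The statement for $P+i\eps$ follows by complex conjugation. Under the hypothesis of \cite{SK} one has $\Omega=\Omega_0=M$, and letting $\eps\to0$ in \eqref{eq:res} gives the main theorem of that paper. The last assertion excludes, in the self-adjoint case, the global contribution to $\zeta_\eps(0)$ left open in \cite[\S3.6]{SK}. Theorem~\ref{thm:main} also covers every asymptotically flat metric off its bounded null geodesics, and the region $r>3\mathsf m$ of the Schwarzschild exterior (Corollary~\ref{cor:flat}).

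A \emph{null loop} at $x$ is a non-constant null geodesic segment from $x$ to $x$. If there is one, let $m(x)$ be the largest multiplicity with which $x$ is conjugate to itself along such a loop. Then $0\le m(x)\le n-2$. Let $H_\alpha$ be the local Hadamard approximation \eqref{eq:Halpha} of $K_\alpha$.

\begin{theorem}\label{thm:reg}
In the setting of Theorem~\ref{thm:main}, let $x\in\Omega_0$ and $\Re\alpha>0$.
\begin{enumerate}
\item The difference $K_\alpha-H_\alpha$ is smooth near $(x,x)$ if and only if there is no null loop at $x$. In that case $\zeta_\eps$ is meromorphic on $\C$ with values in smooth sections near $x$.
\item If there is a null loop at $x$, then $\zeta_\eps(\alpha)$ is of class $C^s$ near $x$ whenever
\[
0\le s<\Re\alpha-\frac{n+m(x)}2 .
\]
In particular, $\zeta_\eps(\alpha)$ is continuous on $\Omega_0$ for $\Re\alpha>n-1$.
\item If $\Omega_0=M$, then $K_\alpha$ is a paired Lagrangian distribution associated with the diagonal of $T^*M\setminus0$ and the null flowout $\Lambda$. It has order $-2\alpha$ on the first and order $-\alpha-\frac12$ on the second.
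\end{enumerate}
\end{theorem}

Part (1) replaces relative forward convexity by a necessary and sufficient condition. Part (3) proves the conjecture stated in \cite[\S1.3]{DW} for non-trapping scattering spaces.

One might hope for continuity on the whole half-plane $\Re\alpha>\frac n2$, and for Theorem~\ref{thm:main} to hold on all of $M$. Both statements are false.

\begin{theorem}\label{thm:sharp}
Let $1\le\kappa\le n-1$ and $\frac n2<\Re\alpha<n-1$. There are a scattering space of signature $(\kappa,n-\kappa)$, with compact $\Mb$ and $\Omega_0=M$, and a unitary connection $\nabla$ on the trivial line bundle, such that the density $\zeta_\eps(\alpha)$ of $P=\Box^\nabla$ is not locally bounded. If $2\le\kappa\le n-2$, one can take $M=\R^n$, with $g$ and $\nabla$ standard outside a compact set and with the non-trapping hypothesis of \cite{SK} satisfied.
\end{theorem}

\begin{theorem}\label{thm:trap}
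\begin{enumerate}
\item For each $n\ge3$ there is a Lorentzian metric on $\R^n$, equal to the Minkowski metric outside a compact set, with the following property. For every admissible realization of $\Box_g$ and every $\Re\alpha>0$, the kernel $K_\alpha$ has no diagonal restriction at any point of a fixed non-empty open set.
\item There is a Lorentzian $4$-manifold, with a torus $S$ foliated by closed null geodesics, such that $\zeta_\eps$ exists and is meromorphic near $S$, but its residue at $\alpha=1$ differs from \eqref{eq:res} by a non-zero multiple of $\delta_S$.
\end{enumerate}
\end{theorem}

The pole in (2) is the one that carries the Einstein--Hilbert Lagrangian. These examples rule out a general theorem on $M\setminus\Omega$. We do not claim that the conclusion fails at every such point, and we leave open, for instance, the Schwarzschild region $2\mathsf m<r\le3\mathsf m$.

\subsection{Main ideas of the proof}

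The global Fredholm theory of \cite{DVW,SK} is not available here. We replace it by one local estimate, which says that an $L^2$ solution of $(P-z)u=0$ has no incoming singularities, uniformly in $z$. We apply it to the resolvent and to its transpose. Hence one escaping end suffices to show that the resolvent does not propagate backwards along a given geodesic. The Hadamard parametrix has the same property. Their difference solves a homogeneous equation, so it is regular at the conormal bundle of the diagonal.

For the finer results we conjugate $P$ to $D_1D_n$ along a bicharacteristic. The powers of this model are explicit, and they give the order and the symbol of the singularity carried by each loop.

\subsection{Related work and context}

The scheme of comparing the resolvent with a uniform Hadamard parametrix is due to Dang and Wrochna \cite{DW}. The observation that the absence of periodic bicharacteristics gives H\"ormander's pullback condition is the no-return argument of \cite{SK}. Other geometries are treated in \cite{WZ,Zeitoun}, and \cite{DW2} takes a global Feynman property of the resolvent as a hypothesis.

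Our local estimate is a variant of Melrose's radial estimate \cite{Melrose}, which Vasy \cite{Vasy} used to prove essential self-adjointness. Related regularity results are in \cite{NT,JMS}. The weight $\rho\jb\xi$ in its proof is suggested by the resolved calculus of \cite{DVW}. Working only along backward non-trapped trajectories is familiar from semiclassical scattering \cite{DV}, and blocks come from Conley's theory \cite{Conley}.

Paired Lagrangian distributions were introduced in \cite{MU,GU}. Complex powers in this class were constructed by Antoniano and Uhlmann \cite{AU} and, for the retarded problem, by Joshi \cite{Joshi}. The role of a positive measure set of loops in Theorem~\ref{thm:sharp} parallels the work of Safarov \cite{Safarov} and of Sogge and Zelditch \cite{SZ} on spectral functions.

\subsection{Structure of the paper}

Section~\ref{sec:setup} contains the definitions and the uniform propagation lemma. Theorems~\ref{thm:main} and~\ref{thm:reg} are proved in Section~\ref{sec:powers}. Section~\ref{sec:app} gives the applications and proves Theorems~\ref{thm:sharp} and~\ref{thm:trap}.

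\section{Scattering geometry and analytic setup}\label{sec:setup}

\subsection{Escaping geodesics}

Let $\Mb$ be a manifold with boundary, of dimension $n\ge2$, with interior $M$ and boundary defining function $\rho$. It need not be compact, and its boundary may be empty. Scattering vector fields are $\rho$ times the vector fields tangent to $\partial\Mb$. They are the sections of a bundle ${}^{\scat}T\Mb$, and they generate the algebra $\mathrm{Diff}_\scat$ \cite{Melrose}. We assume that $g$ is a smooth non-degenerate metric on ${}^\scat T\Mb$, that $E$ is a Hermitian bundle over $\Mb$, and that
\begin{equation}\label{eq:standing}
\begin{gathered}
P\in\mathrm{Diff}^2_\scat(\Mb;E),\qquad P-P^*\in\rho\,\mathrm{Diff}^1_\scat(\Mb;E),\\
\sigma_2(P)=p\,\Id,\qquad p(x,\xi)=-g_x^{-1}(\xi,\xi).
\end{gathered}
\end{equation}
Adjoints and kernels are taken with respect to $d\mathrm{vol}_g$.

Let $\Sigma=\{p=0\}\subset T^*M\setminus0$, and let $\Phi_t$ be the possibly incomplete flow of $\Hp=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$. Fix a positive definite norm on ${}^\scat T^*\Mb$ and set
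\[
\mu=\rho\jb\xi,\qquad \Hb=\mu^{-1}\Hp .
\]
The field $\Hb$ is smooth on the fiberwise radial compactification of ${}^\scat T^*\Mb$ and tangent to its boundary faces. So $\Hb\log\rho$ and $\Hb\log\jb\xi$ are smooth there. Let $\Sb$ be the zero set of $\jb\xi^{-2}p$ at fiber infinity. We identify a covector in $\Sigma$ with its direction in $\Sb$ when convenient.

\begin{definition}\label{def:block}
An \emph{incoming block} is a compact set $\cB=\Sb\cap\{\phi\ge0\}$, with $\phi$ smooth on the compactified phase space, such that
\[
\Hb\phi<0\ \text{ on }\cB\cap\{\phi=0\},\qquad \Hb\log\rho>0\ \text{ and }\ \Hb\log\mu>0\ \text{ on }\cB .
\]
A covector $q=(x,\xi)\in\Sigma$ \emph{escapes backward} if its $\Hb$-trajectory meets an incoming block. It \emph{escapes forward} if $(x,-\xi)$ escapes backward. We then say that the corresponding end of the null geodesic escapes.
\end{definition}

A backward trajectory starting in $\cB$ stays in $\cB$ and enters $\{\phi>0\}$. Along it, $\rho$ and $\mu$ tend to zero exponentially. The condition on $\mu$ is thus a quantitative form of affine completeness. It follows that escaping is an open condition, so $\Omega$ and $\Omega_0$ are open. It also follows that a trajectory with an escaping end is not periodic in $S^*M$.

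Suppose that $\Omega_0=M$. Then all trajectories starting near a given one leave any compact subset of $M$ for good within a uniform time, in both directions. So the flow on $\Sigma/\R_+$ is free and proper, and
\[
\Lambda=\{(\Phi_tq,q):q\in\Sigma,\ t\in\R\text{ with }\Phi_tq\text{ defined}\}
\]
is a closed embedded canonical relation.

\begin{lemma}\label{lem:radial}
Let $L\subset\Sb\cap\{\rho=0\}$ be compact, with $\Hb\log\rho>0$ and $\Hb\log\mu>0$ on $L$. Suppose there is a smooth function $F$ which, on a neighborhood of $L$ in $\Sb\cap\{\rho=0\}$, is non-negative, vanishes exactly on $L$, and satisfies $\Hb F\ge cF$ with $c>0$. Then $L$ lies in the interior of an incoming block.
\end{lemma}

\begin{proof}
Decreasing $c$, we have $\Hb\rho\ge2c\rho$, $F\ge-C\rho$ and $\Hb F\ge cF-C\rho$ in $\Sb$ near $L$. For large $C'$, the function $F_1=F+C'\rho$ is therefore non-negative there, vanishes only on $L$, and satisfies $\Hb F_1\ge cF_1$. Take $\phi=\delta-F_1$ near $L$, with $\delta$ small, and $\phi<0$ elsewhere.
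\end{proof}

A radial source in the sense of \cite[Def.~3.1]{SK} satisfies these conditions. Indeed, $F$ is its quadratic defining function, while conditions c) and d) of that definition give $\Hb\log\rho>0$ and $\Hb\log\jb\xi=0$ on it. So the non-trapping hypothesis of \cite{SK} implies $\Omega_0=M$.

\begin{example}\label{ex:flat}
Suppose that, near the null directions at infinity, $\Mb$ is the radial compactification of $\R^n$ and $g$ agrees at the boundary with a constant metric. Let $\hat x$ and $\hat v$ be the Euclidean directions of $x$ and $\partial_\xi p$, and put $F=1+\hat x\cdot\hat v$. On $\Sb$,
\begin{equation}\label{eq:flat}
\Hb F=2F(2-F)+O(\rho),\qquad \Hb\log\rho=2(1-F)+O(\rho),\qquad\Hb\log\jb\xi=O(\rho).
\end{equation}
Lemma~\ref{lem:radial} applies to $\{F=\rho=0\}$. So an end of a null geodesic escapes if, along it, $|x|\to\infty$ and the velocity becomes radial.
\end{example}

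\subsection{Realizations and complex powers}

Let $\gamma_\eps$ be a simple contour in the upper half-plane, made of two rays and a compact arc. It runs from $e^{i(\pi-\theta)}\infty$ to $e^{i\theta}\infty$, with $0<\theta<\frac\pi2$, and passes below the half-line $i[\eps,\infty)$.

\begin{definition}\label{def:adm}
A \emph{realization} of $P$ is a closed operator in $L^2(M;E)$ which acts as $P$ in the sense of distributions and whose domain contains $C_c^\infty(M;E)$. It is \emph{admissible} if $R(z)=(P-z)^{-1}$ exists on such a contour and satisfies $\|R(z)\|_{L^2\to L^2}\le C\jb z^{-1}$ there. For $\Re\alpha>0$ we then set
\begin{equation}\label{eq:contour}
(P-i\eps)^{-\alpha}=\frac1{2\pi i}\int_{\gamma_\eps}(z-i\eps)^{-\alpha}R(z)\,dz,\qquad \arg(z-i\eps)\in\big(-\tfrac{3\pi}2,\tfrac\pi2\big).
\end{equation}
\end{definition}

This is the definition of the powers in \cite{DVW,SK}. A formally self-adjoint $P$ always has an admissible realization. For instance, the restriction of its maximal realization $P_{\max}$ to $\operatorname{Dom}(P_{\min})\oplus\ker(P_{\max}+i)$ satisfies $\|R(z)\|\le1/\Im z$ for $\Im z>0$.

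Let $\Delta\subset M\times M$ be the diagonal. A kernel $K$ \emph{has a diagonal restriction} at $x$ if, near $(x,x)$, it is the sum of a continuous section and a distribution whose wavefront set misses $N^*\Delta$. In local coordinates, $K(\cdot+w,\cdot)$ then depends continuously on $w$ in $\cD'$ \cite[Thm.~8.2.4]{Hor}. The restriction $\iota_\Delta^*K$ is its value at $w=0$, so it does not depend on the decomposition.

\subsection{The uniform wavefront set}

From now on $z$ ranges over a set $Z\subset\{\Im z\ge c_0\jb z\}$, $c_0>0$, on which the resolvent bound holds. Unless stated otherwise, $Z=\gamma_\eps$. Let $(u_z)$ be a bounded family of distributions on a manifold $X$. We write $q\notin\WF(u)$ if $Au_z$ is bounded in $C^\infty$ for some pseudodifferential operator $A$ elliptic at $q$. For kernels we put
\[
\WF'(K)=\{(x,\xi;y,\eta):(x,\xi;y,-\eta)\in\WF(K)\}.
\]
Here one of $\xi,\eta$ is allowed to vanish.

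\begin{lemma}\label{lem:prop}
Let $L$ be a second-order differential operator on a bundle over $X$, with real scalar principal symbol $\ell$. Suppose that $u_z$ and $f_z=(L-z)u_z$ are bounded in $\cD'$.
\begin{enumerate}
\item $\WF(u)\subset\WF(f)\cup\{\ell=0\}$.
\item Let $\gamma:[0,T]\to\{\ell=0\}$ be an integral curve of $\mathsf H_\ell$ that avoids $\WF(f)$. If $\gamma(0)\notin\WF(u)$, then $\gamma(T)\notin\WF(u)$.
\item $\WF(zu)\subset\WF(u)\cup\WF(f)$. If $f_z=O(\jb z^{-\infty})$ in $C^\infty$, then for every $k$ the family $z^ku_z$ is bounded and $\WF(z^ku)\subset\WF(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For real $\lambda$ and $z\in Z$ we have $|\lambda-z|\ge c(1+|\lambda|)$. If $a\in S^m$ is supported in a cone on which $\ell$ is elliptic, then $b_z=a/(\ell-z)$ is therefore bounded in $S^{m-2}$. The error
\[
\Op(b_z)(L-z)-\Op(a)=\Op(b_z)L-\Op(b_z\ell)
\]
is bounded in $\Psi^{m-1}$. Iteration gives a parametrix that is uniform in $z$.

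(2) The positive commutator proof of propagation of singularities \cite[Thm.~E.47]{DZ} rests on the identity
\begin{equation}\label{eq:comm}
2\Im z\,\|Au\|^2-\big\langle i(L^*A^*A-A^*AL)u,u\big\rangle=-2\Im\langle Af,Au\rangle ,
\end{equation}
where $A$ is independent of $z$ and its symbol decreases along $\gamma$ away from $\gamma(0)$. The only explicit occurrence of $z$ is in the first term, which is non-negative and can be dropped. So the usual estimate
\[
\|Yu\|_{H^s}\le C\big(\|Y_0u\|_{H^s}+\|Y_1f\|_{H^{s-1}}+\|\chi u\|_{H^{-N}}\big)
\]
holds with $C$ independent of $z$. Here $Y$ is elliptic at $\gamma(T)$, the operators $Y_0$ and $Y_1$ are microlocalized near $\gamma(0)$ and near $\gamma$, and $\chi\in C_c^\infty$.

(3) Iterate the identity $zu=Lu-f$.
\end{proof}

We will apply this lemma on $M\times M$, with $P$ acting in the first variable.

\section{Complex powers without non-trapping}\label{sec:powers}

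\subsection{The estimate on an incoming block}

We use the scattering calculus with general weights. For a weight $m$, the class $S(m)$ is defined in asymptotically Euclidean charts by
\[
|\partial_x^\beta\partial_\xi^\gamma a|\le C_{\beta\gamma}\,m\jb x^{-|\beta|}\jb\xi^{-|\gamma|}.
\]
Each term in the composition formula gains a factor $\hbar=\rho\jb\xi^{-1}$, and symbols in $S(1)$ give bounded operators on $L^2$ \cite[\S\S18.5--18.6]{Hor}. The weights below are temperate uniformly in their parameters. All operators in this subsection have kernels compactly supported in $\{\rho<\rho_0\}^2\subset\Mb^2$, so the rest of $\Mb$ plays no role.

\begin{proposition}\label{prop:block}
Let $\cB=\Sb\cap\{\phi\ge0\}$ be an incoming block, and let $\rho_0>0$. Let $Y$ be a scattering pseudodifferential operator of any order whose microsupport meets $\Sb$ only in $\{\phi>0\}$. Then
\[
\|Yu\|_{L^2}\le C\|u\|_{L^2}
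\]
for all $z\in Z$ and all $u\in L^2$ such that $(P-z)u=0$ in $\{\rho<\rho_0\}$.
\end{proposition}

\begin{proof}
\emph{The elliptic region.} By \eqref{eq:standing}, $P$ has a Hermitian symbol $\tilde p=p\,\Id+O(\jb\xi)$ modulo $S(\mu)$. Outside any neighborhood of $\Sb$ we have $\|(\tilde p-z)^{-1}\|\le C\jb\xi^{-2}$ on the compact set under consideration, uniformly in $z$. The construction in Lemma~\ref{lem:prop}(1) now gains a factor $\hbar$ at each step. This proves the estimate when the microsupport of $Y$ misses $\Sb$.

\emph{The weight.} Choose $K\ge1$ so large that $\nu=\rho^K\jb\xi^{-1}$ satisfies $\Hb\log\nu>0$ on $\cB$. Choose $c>0$ and a relatively compact neighborhood $O$ of $\cB$ on which $\Hb\log\rho$, $\Hb\log\mu$ and $\Hb\log\nu$ are at least $c$, and on which $\Hb\phi\le-c$ wherever $|\phi|\le c$. Let $\mathfrak q$ be a Hermitian principal symbol of $i(P^*-P)$. Then $|\mathfrak q|\le C_0\mu$ on $O$ for some $C_0>0$. Put $\mu_0=c_0/C_0$, and fix $l\ge\max(1,2C_0/c)$. For $k\ge0$ and $0<\delta\le1$, let
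\[
w=(\mu+\mu_0)^{-l}(\nu+\delta)^{-k},\qquad e=2c_0-2\Hp\log w-\mathfrak q .
\]
On $O$ we have $-\Hp\log w\ge lc\mu^2/(\mu+\mu_0)$. Hence $e\ge c_0$ where $\mu\le\mu_0$, and $e\ge2c_0+C_0\mu$ where $\mu\ge\mu_0$. So $e$ is a positive elliptic element of $S(1+\mu)$ on $O$, uniformly in $\delta$.

Put $m_k=(1+\mu)^{\frac12-l}\nu^{-k}$. We prove the estimate for all $Y$ with symbol in $S(m_k)$, by induction on $k$ in steps of $\eta=1/(4K)$. This suffices, since $\nu^{-k}$ dominates any given powers of $\rho^{-1}$ and $\jb\xi$ when $k$ is large. The case $k=0$ is $L^2$-boundedness.

\emph{The commutator.} Let $\psi=\psi_1(\phi)\psi_2(\rho)\psi_3$, with the following factors.
\begin{itemize}
\item $\psi_1$ increases from $0$ to $1$ within a compact subset of $(0,c)$.
\item $\psi_2$ decreases from $1$ to $0$ within a compact subset of $(0,\rho_0)$.
\item $\psi_3\in C_c^\infty(O)$ equals $1$ near $\cB$.
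\end{itemize}
We arrange that $|\psi_j\psi_j'|^{1/2}$ is smooth for $j=1,2$, and that $\psi=1$ near the part of the microsupport of $Y$ lying in $\Sb$. Let $A=\Op(\psi w)$ and $G=A^*A$. The terms of $-w^2\Hp\psi^2$ coming from $\psi_1$ and $\psi_2$ are squares. The term coming from $\psi_3$ is supported away from $\Sb$. Therefore
\begin{equation}\label{eq:decomp}
2c_0G-i(P^*G-GP)=B^*B+B_1^*B_1+B_2^*B_2+F+F',\qquad B=\Op(\psi we^{1/2}).
\end{equation}
Here $F$ is microsupported away from $\Sb$ and is bounded in a class of fixed order. The operator $F'$ is microsupported in $\operatorname{supp}\psi$, and its symbol is bounded in $S(\rho w^2)$. Indeed, the lower-order part of $P$ contributes $S(\jb\xi\hbar w^2)=S(\rho w^2)$ to the commutator, and all other errors lie in $S((1+\mu)\hbar w^2)\subset S(\rho w^2)$. Since
\[
\rho=(\mu\hbar)^{1/2}\le(1+\mu)\,\nu^{1/(2K)},
\]
we have $\rho w^2\le Cm_{k-\eta}^2$. By the elliptic estimate and the induction hypothesis,
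\[
|\langle(F+F')u,u\rangle|\le C\|u\|^2
\]
uniformly in $\delta$ and $z$.

\emph{The pairing.} For $\delta>0$, both $w$ and $\mu w^2$ are bounded. So $G$ and $P^*G-GP$ are bounded on $L^2$. We claim that \eqref{eq:comm} holds for $u$, with right-hand side zero. Take $J_\tau\in\Psi_\scat^{-\infty,-\infty}$, bounded in $\Psi^{0,0}_\scat$ and converging as $\tau\to0$ to the identity near the support of $G$. We may integrate by parts with $GJ_\tau$ in place of $G$. The extra term $G[J_\tau,P]$ has symbol bounded in $S(\mu w^2)$ and tends to zero on test sections. Hence it tends to zero strongly, which proves the claim.

Since $\Im z\ge c_0$, equations \eqref{eq:comm} and \eqref{eq:decomp} give $\|Bu\|\le C\|u\|$. Let $\delta\to0$. The limit of $B$ is elliptic in the class $S(m_k)$ where $\psi=1$. Together with the elliptic estimate, this completes the induction.
\end{proof}

\subsection{The wavefront set of the resolvent}

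\begin{proposition}\label{prop:WF}
Let $(q,q')\in\WF'(R)$ with $q\ne q'$.
\begin{enumerate}
\item If $q$ is a non-zero covector, then $q\in\Sigma$. If moreover $q$ escapes backward, then $q'=\Phi_{-t}q$ for some $t>0$.
\item If $q'$ is a non-zero covector, then $q'\in\Sigma$. If moreover $q'$ escapes forward, then $q=\Phi_tq'$ for some $t>0$.
\end{enumerate}
In particular, if $q\in\Sigma$ escapes in at least one direction, then
\begin{equation}\label{eq:noback}
(\Phi_{-s}q,q)\notin\WF'(R)\qquad\text{for all }s>0\text{ for which }\Phi_{-s}q\text{ is defined}.
\end{equation}
\end{proposition}

\begin{proof}
The kernel of $(P-z)R(z)$ is that of the identity. So Lemma~\ref{lem:prop}(1) gives $q\in\Sigma$ in (1).

Suppose that $q$ escapes backward and that $q'$ is not on its backward trajectory. Take $\chi\in C_c^\infty(M)$ equal to $1$ near the base point of $q'$, and $\rho_0>0$ with $\rho>\rho_0$ on $\operatorname{supp}\chi$. Some $q_0=\Phi_{-T}q$ lies in the part $\{\phi>0,\ \rho<\rho_0\}$ of a block. Let $Y$ be elliptic at $q_0$ and microlocalized near it. Proposition~\ref{prop:block}, applied to $u=R(z)\chi f$, shows that $YR(z)\chi$ is uniformly bounded from $L^2$ to $H^s$ for every $s$. All $x$-derivatives of its kernel are then bounded in $L^2(M\times M)$, so the wavefront set of this kernel lies in $\{\xi=0\}$. Where $\xi\neq0$, the operator $Y\otimes\Id$ is microlocally pseudodifferential on $M\times M$ \cite[Thm.~18.1.35]{Hor}, and it is elliptic at $(q_0,q')$. Hence $(q_0,q')\notin\WF'(R)$. By Lemma~\ref{lem:prop}(2), $(q,q')\notin\WF'(R)$. This proves (1).

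The transpose $R(z)^t$ is a bounded right inverse of $P^t-z$, and $P^t$ satisfies \eqref{eq:standing} on $E^*$. Applying (1) to it gives (2). If \eqref{eq:noback} failed, then (1) or (2) would make the trajectory of $q$ periodic.
\end{proof}

\subsection{Transport equations and Hadamard parametrix}

Let $V\subset M$ be a small convex normal neighborhood. For $x,y\in V$, write $v=\exp_y^{-1}x$ in an orthonormal frame, and put $\sigma(x,y)=-g_y(v,v)=Q(v)$. Thus $Q$ is the standard quadratic form with $\kappa$ minus signs. Write $P=\Box^\nabla+\mathcal V$, where $\nabla$ is a connection and $\mathcal V$ is an endomorphism. In normal coordinates centered at $y$, let $X=v\cdot\partial_v$ and $\mathfrak h=X\log|g|^{1/2}$. As in \cite[\S3.2]{SK}, the Hadamard coefficients are the smooth solutions on $V\times V$ of
\[
\big(j+\nabla_X+\tfrac12\mathfrak h\big)u_j+Pu_{j-1}=0,\qquad u_{-1}=0,\quad u_0(y,y)=\Id .
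\]
By Borel's lemma there is a smooth section $a(t,x,y)$, vanishing for $t\ge1$, whose Taylor series at $t=0$ is $\sum_j(it)^ju_j$. Define
\[
U(t)=e^{i\pi(2\kappa-n)/4}(4\pi t)^{-n/2}e^{i\sigma/4t}a,\qquad H(z)=i\int_0^\infty e^{itz}U(t)\,dt .
\]
The factor in front of $a$ is the inverse Fourier transform of $e^{-itQ}$, evaluated at $v$. So $U$ is smooth in $t\ge0$ with values in $\cD'(V\times V)$, and $U(0)=\Id$. In particular $H(z)=O(\jb z^{-1})$ in $\cD'$.

\begin{lemma}\label{lem:had}
\begin{enumerate}
\item $(P-z)H(z)-\Id=O(\jb z^{-\infty})$ in $C^\infty(V\times V)$.
\item Over $\Delta$, the set $\WF(H)$ is contained in $N^*\Delta$.
\item If $q\in\Sigma$ lies over $V$ and $s>0$ is small, then $(\Phi_{-s}q,q)\notin\WF'(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\operatorname{grad}\sigma=-2X$ and $\Box_g\sigma=-2n-2\mathfrak h$. With $D_t=-i\partial_t$, this gives
\[
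(D_t+P)\big(t^{-n/2}e^{i\sigma/4t}a\big)=t^{-n/2}e^{i\sigma/4t}\Big(\frac1{it}\big(t\partial_t+\nabla_X+\tfrac12\mathfrak h\big)a+Pa\Big).
\]
By the transport equations, the last bracket vanishes to infinite order at $t=0$. So $(D_t+P)U$ is smooth in all variables, flat at $t=0$, and zero for $t\ge1$. Integration by parts gives
\[
(P-z)H(z)-\Id=i\int_0^\infty e^{itz}(D_t+P)U\,dt,
\]
and the right-hand side decays rapidly in $z$.

(2) In the coordinates $(v,y)$, all $y$-derivatives of $H(z)$ are bounded in one fixed local Sobolev space. So every covector in $\WF(H)$ annihilates $\partial_y$.

(3) Off the diagonal we have $d_x\sigma\ne0$, and
\[
H(z)=\mathrm{const}\int_1^\infty e^{i\tau\sigma/4}\,\tau^{\frac n2-2}e^{iz/\tau}a(1/\tau,x,y)\,d\tau .
\]
Since $\Im z\ge c_0|z|$, the amplitude is a symbol in $\tau$, uniformly in $z$. Hence $\WF(H)$ lies in $\{\tau\,d\sigma:\sigma=0,\ \tau>0\}$ there. For $\xi=\tau d_x\sigma$, the velocity $\partial_\xi p=4\tau X$ points away from $y$. At $\Phi_{-s}q$ it points towards the base point of $q$.
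\end{proof}

\begin{proposition}\label{prop:rem}
Let $V\subset\Omega$ and $\cE(z)=R(z)-H(z)$ on $V\times V$. Then $\WF(\cE)\cap N^*\Delta=\varnothing$. For every $k$, the family $z^k\cE(z)$ is bounded and $\WF(z^k\cE)\subset\WF(\cE)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:had}(1), $(P-z)\cE(z)=O(\jb z^{-\infty})$ in $C^\infty$. If $q\notin\Sigma$, then $(q,q)\notin\WF'(\cE)$ by Lemma~\ref{lem:prop}(1). If $q\in\Sigma$, then $(\Phi_{-s}q,q)\notin\WF'(\cE)$ for small $s>0$, by \eqref{eq:noback} and Lemma~\ref{lem:had}(3). Lemma~\ref{lem:prop}(2) carries this regularity to $(q,q)$. The last assertion is Lemma~\ref{lem:prop}(3).
\end{proof}

\subsection{Residues of the spectral zeta function density}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert $R=H+\cE$ in \eqref{eq:contour}. For $\Re\alpha>0$ this gives $K_\alpha=H_\alpha+\cE_\alpha$ on $V\times V$. By Hankel's formula for $1/\Gamma$,
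\begin{equation}\label{eq:Halpha}
H_\alpha=\frac{e^{i\pi\alpha/2}}{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-\eps t}U(t)\,dt,\qquad
\cE_\alpha=\frac1{2\pi i}\int_{\gamma_\eps}(z-i\eps)^{-\alpha}\cE(z)\,dz .
\end{equation}
By Proposition~\ref{prop:rem}, $\cE(z)$ decays rapidly in every seminorm of H\"ormander's space $\cD'_{\WF(\cE)}$. So the second integral converges in these seminorms for all $\alpha\in\C$. It follows that $\iota_\Delta^*\cE_\alpha$ is defined and is entire in $\alpha$.

For $\Re\alpha>\frac n2$, the kernel $H_\alpha$ is continuous, and
\begin{equation}\label{eq:mellin}
H_\alpha(x,x)=\frac{i^\kappa e^{i\pi(\alpha-\frac n2)/2}}{(4\pi)^{n/2}\Gamma(\alpha)}\int_0^1t^{\alpha-\frac n2-1}e^{-\eps t}a(t,x,x)\,dt .
\end{equation}
The Taylor series of $e^{-\eps t}a(t,x,x)$ is $\sum_k(it)^ku_k^\eps(x)$. Hence $\Gamma(\alpha)H_\alpha(x,x)$ continues meromorphically with values in $C^\infty(V)$. Its poles are simple and lie at $\alpha=\frac n2-k$, with residues $i^\kappa(4\pi)^{-n/2}u_k^\eps$. Division by $\Gamma(\alpha)$ removes the poles in $-\N_0$ and gives \eqref{eq:res}. The continuations obtained on different sets $V$ agree on overlaps, since they agree for $\Re\alpha>\frac n2$.

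If the realization is self-adjoint, take for $Z$ the closed region above $\gamma_\eps$. Then $\cE(z)$ is holomorphic and rapidly decreasing on $Z$, so $\cE_0=0$ by Cauchy's theorem. The value $\zeta_\eps(0)$ can now be read off from \eqref{eq:mellin}.
\end{proof}

\subsection{A normal form for the complex powers}

On $\R^n$, write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$, and let $P_0=D_1D_n$ act on $\C^{\operatorname{rk}E}$-valued functions. Let $e_n$ be the last basis covector. Let $\psi(\xi')$ be a symbol of order zero, supported in $\{\xi_n\ge\max(1,\frac12|\xi'|)\}$ and equal to $1$ for large $\xi'$ in a cone around $e_n$. Let $R_0(z)$ and $K^0_\alpha$ be the Fourier multipliers
\[
\psi(\xi')(\xi_1\xi_n-z)^{-1}\qquad\text{and}\qquad\psi(\xi')(\xi_1\xi_n-i\eps)^{-\alpha}.
\]
Then $K^0_\alpha$ is the integral \eqref{eq:contour} of $R_0(z)$. The kernel of $R_0(z)$ is supported in $\{x_1\ge y_1\}$, and
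\begin{equation}\label{eq:model}
K^0_\alpha(x,y)=\frac{e^{i\pi\alpha/2}}{\Gamma(\alpha)}\,(x_1-y_1)_+^{\alpha-1}\int e^{i(x'-y')\cdot\xi'}\,\xi_n^{-\alpha}e^{-\eps(x_1-y_1)/\xi_n}\psi(\xi')\,\frac{d\xi'}{(2\pi)^{n-1}} .
\end{equation}

\begin{proposition}\label{prop:normal}
Suppose that $q'\in\Sigma$ escapes in at least one direction, and let $q=\Phi_Tq'$ with $T\ge0$. There is a homogeneous canonical transformation $\chi$, defined near $\{((t,0),e_n):0\le t\le T\}$, such that $\chi^*p=\xi_1\xi_n$ and $\chi((t,0),e_n)=\Phi_tq'$. There are classical Fourier integral operators $\mathsf A$ and $\mathsf B$ of order zero, associated with $\chi$ and $\chi^{-1}$ and elliptic along this segment, such that
\[
(q,q')\notin\WF'\big(K_\alpha-\mathsf AK_\alpha^0\mathsf B\big)\qquad\text{for }\Re\alpha>0 .
\]
\end{proposition}

\begin{proof}
We adapt the construction of Duistermaat and H\"ormander \cite[\S26.1]{Hor}. Since functions of $P$ are involved, we may only conjugate $P$, and not multiply it by an elliptic factor.

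Near $q'$, solve $\Hp p_n=0$ with $p_n$ homogeneous of degree one and $p_n(q')=1$. Put $p_1=p/p_n$, so that $\{p_1,p_n\}=0$. The fields $\mathsf H_{p_1}$, $\mathsf H_{p_n}$ and the radial field are linearly independent at $q'$. Indeed, the canonical one-form is non-zero only on the second, and the first has non-zero projection to $M$. The homogeneous Darboux theorem \cite[Thm.~21.1.9]{Hor} gives a germ $\chi$ at $(0,e_n)$ with $\chi^*p_1=\xi_1$ and $\chi^*p_n=\xi_n$. Extend it by requiring that it intertwine the Hamilton flows of $\xi_1\xi_n$ and $p$. The extension is canonical and homogeneous. It is injective near the segment, because the trajectory of $q'$ is not periodic in $S^*M$.

Quantizing $\chi$ conjugates $P$ to $P_0+W$ near the segment, where $W$ is a classical matrix operator of order one. We solve $(P_0+W)C=CP_0$ microlocally, with $C$ elliptic of order zero. The principal symbol of $C$ must satisfy
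\begin{equation}\label{eq:transport}
-i\,\mathsf H_{\xi_1\xi_n}c+\sigma_1(W)c=0,\qquad c|_{x_1=0}=\Id ,
\end{equation}
and the lower-order terms satisfy inhomogeneous equations of the same form. We obtain operators $\mathsf A$ and $\mathsf B$, with compactly supported kernels, such that
\[
Y(P\mathsf A-\mathsf AP_0)\qquad\text{and}\qquad Y(\mathsf A\psi(D')\mathsf B-\Id)
\]
are smoothing whenever $Y$ is microlocalized near $\{\Phi_tq':-s\le t\le T\}$. Here $s>0$ is small.

Put $\widetilde R(z)=\mathsf AR_0(z)\mathsf B$. Since $R_0(z)$ is uniformly bounded on every Sobolev space, the wavefront set of $(P-z)(R-\widetilde R)$ contains none of the points $(\Phi_tq',q')$ with $-s\le t\le T$. The point $(\Phi_{-s}q',q')$ is not in $\WF'(\widetilde R)$, by the support property of $R_0$. It is not in $\WF'(R)$, by \eqref{eq:noback}. Parts (2) and (3) of Lemma~\ref{lem:prop} give $(q,q')\notin\WF'(z(R-\widetilde R))$. Now integrate along $\gamma_\eps$.
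\end{proof}

\subsection{Regularity and null loops}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
In $\{x_1>y_1\}$, the kernel \eqref{eq:model} is conormal to $\{x'=y'\}$. It has $n-1$ phase variables and an elliptic amplitude of order $-\alpha$. So Proposition~\ref{prop:normal} shows that, near each point $(\Phi_Tq',q')$ with $T>0$ as in that proposition,
\begin{equation}\label{eq:order}
K_\alpha\text{ is a classical elliptic Lagrangian distribution of order }-\alpha-\tfrac12 .
\end{equation}

(1) Let $(q,q')\in\WF'(\cE)$ lie over $(x,x)$. By Proposition~\ref{prop:rem}, $q\neq q'$. By Lemma~\ref{lem:had}(2), $(q,q')\notin\WF'(H)$, and so $(q,q')\in\WF'(R)$. Since $x\in\Omega_0$, Proposition~\ref{prop:WF} gives $q=\Phi_Tq'$ with $q'\in\Sigma$ and $T>0$. This is a null loop at $x$.

If there is no such loop, then $\cE(z)=O(\jb z^{-\infty})$ in $C^\infty$ near $(x,x)$, and $\cE_\alpha$ is entire with smooth values there. If there is one, then $K_\alpha$ is singular at $(q,q')$ by \eqref{eq:order}, while $H_\alpha$ is not.

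(2) By a microlocal partition of unity, near $(x,x)$ the kernel $\cE_\alpha$ is the sum of a smooth section and finitely many Lagrangian distributions as in \eqref{eq:order}. Near a given point, a conic Lagrangian can be parametrized with $N$ phase variables, where $N$ is the dimension of the kernel of the differential of its projection to the base. Any larger number of variables is also possible \cite[\S3.1]{FIO}.

Here the projection is $(T,y,\eta)\mapsto(\exp_yw,y)$, with $w=-2T\eta^\sharp$. The map $(T,\eta)\mapsto w$ is a submersion onto the null cone with one-dimensional fibers. By the Gauss lemma, $\ker d_w\exp_y$ lies in $w^\perp$, which is the tangent space of that cone. This kernel does not contain $w$. So $N=1+m$, where $m=\dim\ker d_w\exp_y\le n-2$ is the multiplicity of the loop.

The amplitude then has order $-\Re\alpha-\frac12+\frac n2-\frac N2$. The oscillatory integral is $C^s$ as soon as this order is less than $-N-s$, that is, for $s<\Re\alpha-\frac{n+m}2$. Finally, $H_\alpha(x,x)$ is smooth in $x$ by \eqref{eq:mellin}.

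(3) Recall the definition of the class $I^{a,b}$ of paired Lagrangian distributions \cite{GU}, \cite[\S5]{dHUV}. Away from the intersection of the two Lagrangians, its elements are Lagrangian, of order $a+b$ on the diagonal and of order $a$ on $\Lambda$. Near the intersection they are, after conjugation by elliptic Fourier integral operators, quantizations of product symbols of order $a+\frac12$ in $\xi'$ and $b-\frac12$ in $\xi_1$. We verify this with $a=-\alpha-\frac12$ and $b=-\alpha+\frac12$.

By Proposition~\ref{prop:WF} and Lemma~\ref{lem:prop}(3), $\WF'(K_\alpha)$ lies in the union of the diagonal and the forward part of $\Lambda$. On the forward part we have \eqref{eq:order}.

At $(q,q)$ with $q\in\Sigma$, use Proposition~\ref{prop:normal} with $T=0$. After inserting a cutoff $\vartheta(x_1-y_1)$ equal to $1$ near $0$, the symbol of \eqref{eq:model} is a constant times
\[
\psi(\xi')\,\xi_n^{-\alpha}\int_0^\infty\vartheta(s)s^{\alpha-1}e^{-\eps s/\xi_n}e^{-is\xi_1}\,ds .
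\]
Its derivative $\partial_{\xi_1}^j\partial_{\xi'}^\beta$ is $O(\jb{\xi_1}^{-\Re\alpha-j}\jb{\xi'}^{-\Re\alpha-|\beta|})$, as required.

At $(q,q)$ with $q\notin\Sigma$, we may replace $K_\alpha$ by $H_\alpha$. Taylor expansion of the amplitude in \eqref{eq:Halpha} shows that $H_\alpha$ equals
\[
\sum_{j\le J}\frac{\Gamma(\alpha+j)}{\Gamma(\alpha)}\,u_j\cdot\mathcal F^{-1}\big[(Q-i\eps)^{-\alpha-j}\big](v)
\]
up to a remainder whose regularity tends to infinity with $J$. Off the null cone, $(Q-i\eps)^{-\alpha-j}$ is a classical symbol of order $-2\alpha-2j$.
\end{proof}

\section{Applications and counterexamples}\label{sec:app}

\subsection{Asymptotically flat spaces and black holes}

The operator $\Box_g$ is real and symmetric, so it always has self-adjoint extensions.

\begin{corollary}\label{cor:flat}
The conclusions of Theorem~\ref{thm:main} hold for every self-adjoint extension of $\Box_g$ in the following cases.
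\begin{enumerate}
\item The metric $g$ is any scattering metric on $\overline{\R^n}$ that agrees with a constant metric at the boundary. The conclusions hold outside the union of the bounded inextendible null geodesics, which is a compact set.
\item The metric $g$ is the Schwarzschild metric of mass $\mathsf m>0$ on $\{r>2\mathsf m\}$. The conclusions hold on $\{r>3\mathsf m\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) An unbounded forward ray contains a point at which $|x|$ is large and non-decreasing, so that $F\ge1$ there. By \eqref{eq:flat}, from then on $F$ stays at least $1$, with $\rho\to0$ and $F\to2$. So the ray escapes, by Example~\ref{ex:flat}. At any point with $|x|$ large, one of the two directions of a null geodesic has $F\ge1$. Hence the closed set $M\setminus\Omega$ is bounded.

(2) In the coordinates $(t,r\omega)\in\R^4$, attach the part $\{|t|<2r\}$ of the sphere at infinity. There $1/r$ is a boundary defining function, and Example~\ref{ex:flat} applies. A null geodesic with energy $\mathsf e\ne0$ and angular momentum $\mathsf l$ satisfies
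\[
\dot r^2=\mathsf e^2-\mathsf l^2(1-2\mathsf m/r)r^{-2},\qquad \ddot r=\mathsf l^2(r-3\mathsf m)r^{-4}.
\]
Start at a point with $r>3\mathsf m$, in a direction with $\dot r\ge0$. Then $r\to\infty$, $\dot r\to|\mathsf e|$ and $\dot t\to\mathsf e$, while the tangential velocity tends to zero. So this end escapes.
\end{proof}

\subsection{Optimality of the bound $n-1$}

\begin{proposition}\label{prop:blowup}
Suppose that $\Omega_0=M$, and that the forward part of $\Lambda$ over $(x_0,x_0)$ contains a conic submanifold of dimension $n-1$. Let $\frac n2<\Re\alpha<n-1$. Then there is a real compactly supported one-form $\cA$ with the following property. For $\nabla=d+i\cA$ and any admissible realization of $\Box^\nabla$, the density $\zeta_\eps(\alpha)$ is not bounded near $x_0$.
\end{proposition}

\begin{proof}
Take coordinates with $x_0=0$. Let $\mathcal C$ be the compact set of oriented null loops at $0$, viewed as rays in $\Lambda$. Let $c_*\in\mathcal C$ be a loop in the given submanifold. Use a microlocal partition of unity that is independent of $\cA$ and whose first element equals $1$ near $c_*$, the others vanishing there. As in the proof of Theorem~\ref{thm:reg}(2), modulo a smooth function,
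\[
\zeta_\eps(\alpha)(x)=\sum_j\int_{\R^{n-1}}e^{i\varphi_j(x,x,\theta)}b_j(x,x,\theta)\,d\theta .
\]
The amplitudes $b_j$ are classical of order $-\alpha$, with leading parts $b_j^0$. No trajectory is periodic, so we may assume that the $x$-differential of $\varphi_j(x,x,\theta)$ has size comparable to $|\theta|$ on their supports. Call its value at $x=0$ $\ \xi_j(\theta)$.

Let $I(\lambda)$ be the pairing of $\zeta_\eps(\alpha)$ with $\pi^{-n/2}\lambda^ne^{-\lambda^2|x|^2}$, cut off near $0$. If the density is bounded near $0$, then so is $I(\lambda)$. Substitute $x=w/\lambda$ and $\theta\to\lambda\theta$. Integration by parts in $w$ bounds the $w$-integral, multiplied by $\lambda^\alpha$, by $C_N|\theta|^{-\Re\alpha}\jb\theta^{-N}$. This is integrable, since $\Re\alpha<n-1$. By dominated convergence,
\[
\lambda^{\alpha-n+1}I(\lambda)=\sum_j\int e^{i\lambda\varphi_j(0,0,\theta)}\,b_j^0(0,0,\theta)\,e^{-|\xi_j(\theta)|^2/4}\,d\theta+o(1).
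\]
The set where $\varphi_j(0,0,\theta)\neq0$ contributes $o(1)$, by the Riemann--Lebesgue lemma in the radial variable. At almost every point of the set where $\varphi_j(0,0,\theta)=0$, the gradient $d_\theta\varphi_j$ vanishes too. Such a point $\theta$ represents a loop in $\mathcal C$.

Adding $\cA$ changes the first-order part of the symbol of $P$ by $\cA(\partial_\xi p)$. By \eqref{eq:transport}, this multiplies the principal symbol of $K_\alpha$ at a loop $c$ by $\exp(-i\int_c\cA)$. Hence
\begin{equation}\label{eq:limit}
\lim_{\lambda\to\infty}\lambda^{\alpha-n+1}I(\lambda)=\int_{\mathcal C}e^{-i\int_c\cA}\,d\mathfrak m(c),
\end{equation}
where $\mathfrak m$ is a finite complex measure independent of $\cA$.

We claim that $\mathfrak m\neq0$. Near $c_*$ only $j=1$ contributes, and by hypothesis the corresponding critical points $\theta$ fill an open cone. On this cone $b_1^0\ne0$ by \eqref{eq:order}. The radial integral
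\[
\int_0^\infty r^{n-2-\alpha}e^{-r^2|\xi_1|^2/4}\,dr
\]
is a non-zero multiple of $\Gamma(\frac{n-1-\alpha}2)$. This proves the claim.

A loop in $\mathcal C$ is never tangent to itself, so it has finitely many self-intersections. Distinct loops therefore define distinct currents. So the functions $c\mapsto\exp(-i\int_c\cA)$ separate the points of $\mathcal C$, and they span a self-adjoint unital algebra. By the Stone--Weierstrass theorem, \eqref{eq:limit} is non-zero for some $\cA$. For this $\cA$, the function $I(\lambda)$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
It suffices to construct metrics that satisfy the hypothesis of Proposition~\ref{prop:blowup}.

\emph{Lorentzian signature.} On $\R\times\Sph^{n-1}$, let $g=dt^2-(1+t^2)h$, where $h$ is the round metric. This is a scattering metric with $\rho=\jb t^{-1}$. Let $\eta$ be the spherical momentum, whose length is conserved, and take $|\xi|^2=\xi_t^2+\rho^2|\eta|^2$. On $\Sigma$ we have $|\xi|=\sqrt2\rho|\eta|$. Hence on $\Sb$,
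\[
\Hb\log\mu=2\,\Hb\log\rho=2\sqrt2\,\operatorname{sgn}(\xi_t)\,t\rho .
\]
So $\{|t|\ge1,\ t\xi_t>0\}$ is an incoming block, and all null geodesics escape at both ends.

With $t=\sinh\tau$ we have $g=\cosh^2\tau\,(d\tau^2-h)$. Every future-directed null geodesic from $(\tau,\omega)=(-\frac\pi2,\omega_0)$ reaches $(\frac\pi2,-\omega_0)$. The quotient by the free isometric involution $(\tau,\omega)\mapsto(-\tau,-\omega)$ identifies these two points, and so it has the required property. Replacing $g$ by $-g$ gives the case $\kappa=n-1$.

\emph{A non-trapping metric with one loop, for $2\le\kappa\le n-2$.} Choose a smooth function $f$ with $f'>0$, equal to $r$ for $r\le1$ and for large $r$, such that $1\le f\le2$ and $f'$ is very small on $[2,3]$. Consider a unit-speed geodesic of $dr^2+f(r)^2d\omega^2$ that is tangent to $\{r=2\}$. While $r\le3$, it has $0\le\ddot r\le f'$ and angular speed at least $\frac14$. So both of its halves turn through the angle $\pi$ inside $\{r\le3\}$. By reflection symmetry they meet and form a loop.

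On $\R^\kappa\times\R^{n-\kappa}$, with polar coordinates $(s,\omega_1)$ and $(r,\omega_2)$, set
\begin{gather*}
g=ds^2+f_1^2\,d\omega_1^2-dr^2-f_2^2\,d\omega_2^2,\\
f_1=s+\beta(r)\big(f(s)-s\big),\qquad f_2=r+\beta(s)\big(f(r)-r\big).
\end{gather*}
Here $\beta\in C_c^\infty([0,\infty);[0,1])$ equals $1$ on $[0,4]$ and satisfies $|r\beta'(r)|\le\delta_0$. The metric is flat outside a compact set. It is a product on $\{r,s\le4\}$, where the two copies of the above loop combine into a null loop $c$ at a point $x_0$.

Write $p=p_2-p_1$, where $p_1,p_2\ge0$ correspond to the two factors. We have $r\partial_rf_2\ge c_1f_2$ and $|r\partial_rf_1|\le C\delta_0f_1$, with $0<c_1\le1$ and $C$ independent of $\beta$. On $\Sigma$, where $p_1=p_2>0$, this gives
\[
\tfrac14\Hp^2(r^2)=2\xi_r^2-r\partial_rp\ \ge\ 2c_1p_2-2C\delta_0p_1>0
\]
if $\delta_0$ is small. So $r^2$ is strictly convex along null geodesics. This property survives $C^1$-small perturbations of $g$ within a fixed compact set. It excludes bounded null rays, because $r^2$ would attain a maximum on the limit set of such a ray. Hence every null geodesic is eventually a straight line in both directions, and the non-trapping hypothesis of \cite{SK} holds.

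\emph{Refocusing.} Conjugate points along $c$ are isolated, because $c$ is a product of Riemannian geodesics. Choose a point $x_1$ of $c$ that is not a self-intersection and is not conjugate to either end. Near $x_1$, the null geodesics close to $c$ that leave $x_0$ sweep out a smooth null hypersurface $N_0$. Those that arrive at $x_0$ sweep out another one, $N_1$. Solving the eikonal equation from a transversal to $c$ gives defining functions $\phi_j$ of $N_j$ such that $p(d\phi_j)=0$, and $d\phi_0=d\phi_1$ along $c$.

Let $\varrho$ be the Euclidean distance to $c$ near $x_1$, so that $\phi_1-\phi_0=O(\varrho^2)$. Let $\vartheta$ pass from $0$ to $1$ across a thin slab through $x_1$ transversal to $c$, and put $\phi=\phi_0+\vartheta(\phi_1-\phi_0)$. Since the $d\phi_j$ are null,
\[
e:=g^{-1}(d\phi,d\phi)=-\vartheta(1-\vartheta)\,g^{-1}(d\phi_1-d\phi_0,d\phi_1-d\phi_0)+O(\phi_1-\phi_0)=O(\varrho^2),
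\]
and $e=0$ outside the slab. Take a vector field $X$ with $X\phi=1$, and set
\[
\tilde g^{-1}=g^{-1}-\beta(\varrho/\delta)\,e\,X\otimes X .
\]
The perturbation is $O(\delta)$ in $C^1$, so $\tilde g$ is non-trapping for small $\delta$. Near $c$, the function $\phi$ solves the eikonal equation of $\tilde g$. Therefore the null geodesics that leave $x_0$ close to $c$ follow $\{\phi=0\}$ from $N_0$ to $N_1$, and they return to $x_0$. They form the required submanifold of $\Lambda$.
\end{proof}

\subsection{Failure on trapped null geodesics}

\begin{proof}[Proof of Theorem~\ref{thm:trap}(1)]
Embed $W=\Sph^1_v\times(-1,1)_u\times\Sph^{n-2}$ in $\R^n$ as a shell around a round circle lying in a hyperplane $e_0^\perp$. Here $v$ is the angle along the circle, and $u$ is the radial variable in the normal discs. The field $\partial_u+\partial_v$ has a non-zero component along $\partial_v$, so it is nowhere a negative multiple of $e_0$. Interpolating with $e_0$, we extend it to a nowhere vanishing field $T$ on $\R^n$ that equals $e_0$ outside a compact set.

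Let $h$ be the round metric on $\Sph^{n-2}$. Let $k$ be a Riemannian metric equal to $du^2+dv^2+h$ on $W$ and Euclidean outside a compact set. Then
\[
g=\frac{2\,k(T,\cdot)^2}{k(T,T)}-k
\]
is Lorentzian, and it is the Minkowski metric outside a compact set. On $W$,
\[
g=2\,du\,dv-h,\qquad \Box_g=2\partial_u\partial_v-\Delta_h .
\]

For $b\in C_c^\infty(W)$, let $\bar b$ be its mean in $v$, and write $b=\bar b+\partial_vb_1$ with $b_1\in C_c^\infty(W)$. The function $e^{i\lambda u}(-\Delta_h-z)^{-1}\bar b$ lies in $C_c^\infty(W)$, and $\Box_g-z$ maps it to $e^{i\lambda u}\bar b$. So it equals $R(z)(e^{i\lambda u}\bar b)$ for every realization. Moreover,
\[
2i\lambda\,R(z)\big(e^{i\lambda u}\partial_vb_1\big)=e^{i\lambda u}b_1-R(z)\big(e^{i\lambda u}(\Box_g-z)b_1\big)
\]
is bounded in $L^2$ as $\lambda\to\infty$. By dominated convergence in \eqref{eq:contour}, for $b,b'\in C_c^\infty(W)$,
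\begin{equation}\label{eq:nodecay}
\lim_{\lambda\to\infty}\big\langle(\Box_g-i\eps)^{-\alpha}(e^{i\lambda u}b),\,e^{i\lambda u}b'\big\rangle=\big\langle(-\Delta_h-i\eps)^{-\alpha}\bar b,\,b'\big\rangle .
\end{equation}
The operator $(-\Delta_h-i\eps)^{-\alpha}$ is an elliptic pseudodifferential operator on the sphere \cite{Seeley}. Its kernel therefore does not vanish identically near any point of the diagonal. So \eqref{eq:nodecay} is non-zero for suitable $b,b'$ supported arbitrarily close to any given $x\in W$.

On the other hand, an integrable kernel contributes zero to this limit, by the Riemann--Lebesgue lemma. For small enough supports, so does a kernel whose wavefront set misses $N^*\Delta$. Hence $K_\alpha$ has no diagonal restriction at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap}(2)]
Let $Y$ be the quotient of $\mathbb H^3$ by a translation of length $L$ along a geodesic, with hyperbolic metric $h$. Let $M=(\R/L\Z)_\tau\times Y$ and $g=d\tau^2-h$. Then $\Box_g=\partial_\tau^2-\Delta_h$ is essentially self-adjoint. The product $S$ of $\R/L\Z$ with the closed geodesic of $Y$ is foliated by closed null geodesics.

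The kernel of $e^{it\Delta}$ on $\mathbb H^3$ is the Euclidean one multiplied by $e^{-it}r/\sinh r$, where $r$ is the distance. So for $\Re\alpha>2$, the kernel of the complex power on $\R\times\mathbb H^3$ is $\frac r{\sinh r}k_\alpha(r^2-(\tau-\tau')^2)$, where
\[
k_\alpha(\sigma)=\frac{-ie^{i\pi\alpha/2}}{16\pi^2\,\Gamma(\alpha)}\int_0^\infty t^{\alpha-3}e^{-(\eps+i)t}e^{i\sigma/4t}\,dt .
\]
For these $\alpha$, the function $k_\alpha$ is bounded and continuous. The substitution $t\to1/t$ shows that, away from $\sigma=0$, it is entire in $\alpha$ and rapidly decreasing in $\sigma$ with all its derivatives.

Hence the sum over the deck group $\Z^2$ converges locally uniformly. This sum is the kernel on $M$. Indeed, by Bloch--Floquet decomposition the twisted sum is the kernel of the twisted operator for almost every character of $\Z^2$, and both depend continuously on the character. Thus
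\[
\zeta_\eps(\alpha)=\sum_{j,m\in\Z}\frac{r_m}{\sinh r_m}\,k_\alpha(r_m^2-j^2L^2),\qquad \sinh\frac{r_m}2=\cosh d\,\sinh\frac{|m|L}2 ,
\]
where $d$ is the distance in $Y$ to the closed geodesic.

The term $j=m=0$ gives the residues \eqref{eq:res}. For small $d$ and $|j|\ne|m|$ we have $|r_m^2-j^2L^2|\ge c(|j|+|m|)$. So these terms add up to an entire function with smooth values. For $|j|=|m|\ne0$,
\[
r_m^2-m^2L^2=2|m|L\tanh\big(|m|L/2\big)\,d^2+O(|m|d^4).
\]
After division by $|m|$, these phases are bounded in $C^\infty$ and uniformly non-degenerate in the two directions normal to $S$. For a test function $\varphi$ supported near $S$, stationary phase gives
\[
\int_M\varphi\,\frac{r_m}{\sinh r_m}\,e^{i(r_m^2-m^2L^2)/4t}\,d\mathrm{vol}_g=\frac{i\pi t}{\sinh^2(mL/2)}\int_S\varphi+O(t^2).
\]
There is a full expansion in powers of $t$, whose coefficients and remainders decay exponentially in $m$. Inserting it in the integral for $k_\alpha$ gives the meromorphic continuation. Each $m\ge1$ occurs for four pairs of indices, so the additional residue at $\alpha=1$ is
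\[
\frac i{4\pi}\sum_{m\ge1}\frac1{\sinh^2(mL/2)}\;\delta_S\neq0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AU} J.~L. Antoniano and G.~Uhlmann, \emph{A functional calculus for a class of pseudodifferential operators with singular symbols}, Proc. Sympos. Pure Math. 43, AMS, 1985.
\bibitem{Conley} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series 38, AMS, 1978.
\bibitem{DVW} N.~V. Dang, A.~Vasy and M.~Wrochna, \emph{Dirac operators and local invariants on perturbations of Minkowski space}, arXiv:2412.12714.
\bibitem{DW} N.~V. Dang and M.~Wrochna, \emph{Complex powers of the wave operator and the spectral action on Lorentzian scattering spaces}, J. Eur. Math. Soc. 27 (2025); arXiv:2012.00712.
\bibitem{DW2} N.~V. Dang and M.~Wrochna, \emph{Dynamical residues of Lorentzian spectral zeta functions}, J. \'Ec. polytech. Math. 9 (2022); arXiv:2108.07529.
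\bibitem{DV} K.~Datchev and A.~Vasy, \emph{Propagation through trapped sets and semiclassical resolvent estimates}, Ann. Inst. Fourier 62 (2012); arXiv:1010.2190.
\bibitem{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical theory of scattering resonances}, Graduate Studies in Mathematics 200, AMS, 2019.
\bibitem{GU} V.~Guillemin and G.~Uhlmann, \emph{Oscillatory integrals with singular symbols}, Duke Math. J. 48 (1981).
\bibitem{dHUV} M.~de Hoop, G.~Uhlmann and A.~Vasy, \emph{Diffraction from conormal singularities}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015); arXiv:1204.0842.
\bibitem{FIO} L.~H\"ormander, \emph{Fourier integral operators. I}, Acta Math. 127 (1971).
\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators I--IV}, Springer, 1983--1985.
\bibitem{JMS} Q.~Jia, M.~Molodyk and E.~Sussman, \emph{The essential self-adjointness of the wave operator on radiative spacetimes}, arXiv:2412.03828.
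\bibitem{Joshi} M.~S. Joshi, \emph{Complex powers of the wave operator}, Portugal. Math. 54 (1997).
\bibitem{Melrose} R.~B. Melrose, \emph{Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces}, in: Spectral and scattering theory, Dekker, 1994.
\bibitem{MU} R.~B. Melrose and G.~Uhlmann, \emph{Lagrangian intersection and the Cauchy problem}, Comm. Pure Appl. Math. 32 (1979).
\bibitem{NT} S.~Nakamura and K.~Taira, \emph{Essential self-adjointness of real principal type operators}, Ann. H. Lebesgue 4 (2021).
\bibitem{SK} A.~Sadat Kyaee, \emph{The pseudo-Riemannian spectral zeta function density on scattering manifolds}, arXiv:2610.05528.
\bibitem{Safarov} Yu.~Safarov, \emph{Asymptotics of the spectral function of a positive elliptic operator without a nontrapping condition}, Funct. Anal. Appl. 22 (1988).
\bibitem{Seeley} R.~T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10, AMS, 1967.
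\bibitem{SZ} C.~D. Sogge and S.~Zelditch, \emph{Riemannian manifolds with maximal eigenfunction growth}, Duke Math. J. 114 (2002).
\bibitem{Vasy} A.~Vasy, \emph{Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces}, J. Spectr. Theory 10 (2020); arXiv:1712.09650.
\bibitem{WZ} M.~Wrochna and R.~Zeitoun, \emph{The wave resolvent for compactly supported perturbations of static spacetimes}, arXiv:2204.08767.
\bibitem{Zeitoun} R.~Zeitoun, \emph{Feynman spectral action of the wave operator on asymptotically de Sitter spaces}, arXiv:2511.17359.
\end{thebibliography}

\end{document}
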